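# ADAPTATION TO THE ERROR DENSITY IN REGRESSION MODELS OF ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

*Abstract.* Suppose that a regression function is observed at random design points, with errors that have an unknown density. The function ranges over a given class, which may be nonparametric or of growing dimension, and which is arbitrary apart from a moment condition. We construct one estimator that, for every sufficiently regular error density, attains the minimax quadratic risk of a statistician who knows this density, including the constant. The price is a vanishing fraction of the sample and two remainder terms that are negligible at the usual high-dimensional and nonparametric rates. If the minimax risk does not vanish, finite variance and finite entropy of the errors suffice. The responses are first reduced in such a way that the error density enters only through a Euclidean parameter. An estimate of this parameter is then substituted into the minimax estimator of the reduced model, after splitting the sample. The main step is an information inequality showing that the reduced model inherits the minimax risk of the original one, whatever the class may be.

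**1. Introduction.** The error distribution of a regression model is rarely known, and yet the best way to fit the model depends on it. If the errors have variance $\sigma^2$ and Fisher information $I_g$, least squares needs $\sigma^2I_g$ times as many observations as maximum likelihood. Stein (1956) asked when such a loss can be avoided without knowing the error density $g$. For a fixed number of parameters the answer is classical. Beran (1974) and Stone (1975) constructed adaptive estimators of a center of symmetry, and Bickel (1982) did so for regression slopes. See Feng, Kao, Xu and Samworth (2024) and Fortunati (2026) for recent accounts.

The classical proofs use that residuals are close to errors and that optimal estimators are asymptotically linear. Both properties may fail for large models. When the number of regressors is proportional to the sample size, the residuals do not have the distribution of the errors [El Karoui and Purdom (2018)], and maximum likelihood is no longer optimal. Bean, Bickel, El Karoui and Yu (2013) determined the best convex M-estimator for normal designs and log-concave errors, and Barbier et al. (2019) determined the Bayes risk for product priors. Both take $g$ to be known. Bellec and Koriyama (2023) tune the loss function of an M-estimator from the data, for normal designs. In nonparametric regression, Efromovich (1996) obtained sharp constants for known error laws, Linton and Xiao (2007) adapted a local polynomial estimator to $g$, and Yang (2001) obtained adaptation in rate by mixing over a list of error densities.

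To our knowledge, Stein's question has remained open for the minimax risk over a general regression class. We shall answer it affirmatively for random designs, without having to know what this minimax risk is.

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. with

$$
Y_i=F(X_i)+e_i,\qquad F\in\mathcal F. \tag{1.1}
$$

Here $X_i$ has a given distribution $Q$ on an arbitrary measurable space, and $e_i$ is independent of $X_i$ with density $g$. Write $\|\cdot\|$ for the norm of $L_2(Q)$. We assume that $\mathcal F$ is contained in a closed convex set $\mathcal C\subset L_2(Q)$ with $0\in\mathcal C$ and

$$
\int(f-f')^4\,dQ\le B^2\|f-f'\|^2,\qquad f,f'\in\mathcal C. \tag{1.2}
$$

By Jensen's inequality, $\mathcal C$ has diameter at most $B$. Condition (1.2) holds for all uniformly bounded classes and for $L_2$-bounded linear classes with, for instance, normal designs. The design, $\mathcal F$ and $\mathcal C$ may change with $n$.

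The benchmark is the minimax risk for $k$ observations when $g$ is known,

$$
R_k=R_k(g)=\inf_{\hat F}\sup_{F\in\mathcal F}E\|\hat F-F\|^2. \tag{1.3}
$$

We also put

$$
\bar R_n=\max_{0\le k\le n}\Big(\frac{k+1}{n+1}\Big)^2R_k. \tag{1.4}
$$

This is of the same order as $R_n$ when $R_k$ is of the order $k^{-\alpha}$ with $\alpha\le2$, or of the order $\min(1,p/k)$ with $p\ge1$.

We shall construct an estimator $\hat F_n$, not depending on $g$, such that for every regular $g$, every $\varepsilon\in(0,1)$ and all large $n$,

$$
\sup_{F\in\mathcal F}E\|\hat F_n-F\|^2\le R_{\lfloor(1-\varepsilon)n\rfloor}+\varepsilon\bar R_n+A_n^6\,\frac{\log n}{n}. \tag{1.5}
$$

Here $A_n$ tends to infinity as slowly as we please. How large $n$ must be depends on the design and the class only through $B$.

Our starting point is the substitution method of Klaassen and Putter (2005). They take an estimator of a Banach parameter that is efficient when a Euclidean nuisance parameter is known, substitute an estimate of the latter from another part of the sample, and prove that efficiency is inherited. In (1.1) the Banach parameter is $F$, but the nuisance parameter is not Euclidean. We therefore proceed as follows:

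1. Add a little noise to the responses and wrap them around a large circle. For a suitable noise distribution, the reduced data depend on $g$ only through a Euclidean parameter $\theta$.
2. For given $\theta$, compute the minimax estimator $\hat F_\theta$ of the reduced model from the first part of the sample.
3. Choose $\hat\theta$ by means of the second part, and use $\hat F_{\hat\theta}$.

The difficulty is to show that step 1 does no harm, since an unspecified minimax estimator admits no expansion. We use the chain rule for mutual information instead. Reading increments of information as prediction errors is a known device; see Yang and Barron (1999) and Reeves and Pfister (2019). The selection rule in step 3 is a median-of-means tournament as in Lugosi and Mendelson (2020) and Lecué and Lerasle (2020). What is new is the reduction, the comparison of minimax risks in Theorem 3.1, and their consequence (1.5).

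Section 2 describes the reduction. Section 3 proves the heredity of the minimax risk, and Section 4 contains the main results. Section 5 gives examples, one of which shows that randomness of the design cannot be dropped. Our results concern statistical attainability only. We make no claim about computing time.

**2. Reduction to a Euclidean nuisance parameter.** We write $h$ for differential entropy, $H$ for the entropy of a discrete variable, KL for Kullback–Leibler divergence and $\mathrm I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. For a generic error $e$ put

$$
K(t)=\mathrm{KL}\big(\mathcal L(e+t)\,\|\,\mathcal L(e)\big).
$$

DEFINITION 2.1. The class $\mathcal G_0$ consists of all densities $g$ with mean zero, finite variance $\sigma^2$ and finite entropy. A density $g\in\mathcal G_0$ belongs to $\mathcal G_1$ if it is absolutely continuous with finite Fisher information $I_g$, and $K$ is finite and continuous with

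$$
K(t)=\tfrac12I_gt^2+o(t^2)\quad(t\to0),\qquad K(t)=o(t^4)\quad(|t|\to\infty). \tag{2.1}
$$

REMARK 2.1. Let $g$ be positive and absolutely continuous with mean zero and finite variance, and let $s=-g'/g$ satisfy $|s(y)|\le C(1+|y|)$. Then $g\in\mathcal G_1$. Indeed, $I_g<\infty$, so $g$ is bounded and has finite entropy. Furthermore,

$$
K(t)=\int_0^tEs(e+r)\,dr,\qquad Es(e+r)=\int_0^rE\{s(e)s(e+v)\}\,dv.
$$

The first formula gives continuity and $K(t)=O(t^2)$ at infinity. In the second, the integrand tends to $I_g$ as $v\to0$, by continuity of translations in $L_1$ on compacts and domination in the tails. This covers normal, Laplace, logistic and finite-variance Student densities, and centered finite mixtures of their translates. The class $\mathcal G_0$ also contains the centered uniform and exponential densities.

Fix an integer $A\ge2$ and put $J=A^3$. Let $\xi,\xi_1,\xi_2,\dots$ be independent of the data and i.i.d. with the Fejér density

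$$
z\mapsto\frac1{A(J+1)}\,\frac{\sin^2((J+1)\pi z/A)}{\sin^2(\pi z/A)},\qquad -A/2\le z<A/2.
$$

This density is at most $A/(4(J+1)z^2)$, whence

$$
E\xi^2\le1/(4A). \tag{2.2}
$$

The *reduced observations* are $V_i=(X_i,T_i)$, where

$$
T_i=Y_i+\xi_i\pmod A. \tag{2.3}
$$

Let $\Theta_A$ be the set of probability densities on $\mathbb R/A\mathbb Z$ that are trigonometric polynomials of degree at most $J$. It lies in a linear space of dimension $2J+1$. The Fejér density is such a polynomial, so the density $\theta(g)$ of $e+\xi\pmod A$ belongs to $\Theta_A$ for every $g$.

For $\theta\in\Theta_A$, consider the model in which $T_i-F(X_i)\pmod A$ is independent of $X_i$ with density $\theta$. Denote its minimax risk for $k$ observations by $R_k^A(\theta)$, and abbreviate $R_k^A=R_k^A(\theta(g))$.

LEMMA 2.1. *The risk $R_k^A(\theta)$ is attained by an estimator with values in $\mathcal C$. It equals the supremum of the Bayes risks over all finitely supported priors on $\mathcal F$.*

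PROOF. View an estimator as a function of the data and of a design point. With $\lambda$ denoting Lebesgue measure on the circle, the estimators with values in $\mathcal C$ form a bounded, closed, convex subset of $L_2((Q\times\lambda)^k\times Q)$. This set is weakly compact. The data have a bounded density, so for each $F$ the risk is convex and norm continuous, hence weakly lower semicontinuous.

The minimax theorem of Fan (1953) states that $\min\sup=\sup\min$ for a function that is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in a variable ranging over a convex set. Apply it to the average risk under finitely supported priors. Posterior means lie in $\mathcal C$, so the inner minimum is the Bayes risk. Finally, no estimator at all has a maximal risk below a Bayes risk. □

The next two lemmas measure what the reduction loses in a single observation. Let $K_A(t)\le K(t)$ be the divergence of $\mathcal L(e+\xi+t\bmod A)$ from $\mathcal L(e+\xi\bmod A)$.

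LEMMA 2.2. *If $g\in\mathcal G_1$, then*

$$
\eta_A=\sup_{t\ne0}\frac{K(t)-K_A(t)}{t^2+t^4}\to0\qquad\text{as }A\to\infty. \tag{2.4}
$$

PROOF. Otherwise there are $c>0$, a sequence of values $A\to\infty$ and points $t_A\ne0$ at which the ratio exceeds $c$. By (2.1) the $t_A$ are bounded, so we may assume $t_A\to t$. Take $u\in C_c^\infty(\mathbb R)$, and for large $A$ let $u_A$ be its $A$-periodic extension. Put $\zeta=e+\xi$, which tends to $e$ in probability by (2.2).

Suppose $t\neq0$. The Donsker–Varadhan inequality gives

$$
K_A(t_A)\ge Eu_A(\zeta+t_A)-\log E\exp u_A(\zeta)\;\to\;Eu(e+t)-\log E\exp u(e).
$$

The supremum of the limit over $u$ equals $K(t)$. Since $K(t_A)\to K(t)$, this is a contradiction.

Suppose $t=0$. The same inequality with the test function $t_Au_A$ yields

$$
K_A(t_A)\ge t_A^2\{Eu_A'(\zeta)-\tfrac12\operatorname{var}u_A(\zeta)\}+O(|t_A|^3).
$$

With $s=-g'/g$, partial integration gives

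$$
\liminf K_A(t_A)/t_A^2\ge Eu(e)s(e)-\tfrac12Eu^2(e).
$$

As $C_c^\infty$ is dense in $L_2(g)$, the supremum of the right-hand side equals $I_g/2$. In view of (2.1) this is again a contradiction. □

LEMMA 2.3. *Let $g\in\mathcal G_0$. There are $\eta_A'\to0$, depending only on $g$ and $B$, with the following property. If $EY^2\le B^2+\sigma^2$ and $L=\lfloor Y/A+1/2\rfloor$, then*

$$
H(L)+h(e+\xi)-h(e)\le\eta_A'. \tag{2.5}
$$

PROOF. We have $|L|\le2|Y|/A$. Comparison with the distribution on $\mathbb Z$ proportional to $A^{-|l|}$ gives

$$
H(L)\le\log\frac{A+1}{A-1}+2(B^2+\sigma^2)^{1/2}\,\frac{\log A}{A}\to0.
$$

Moreover,

$$
h(e+\xi)=\tfrac12\log(2\pi)+\tfrac12E(e+\xi)^2-\mathrm{KL}\big(\mathcal L(e+\xi)\,\|\,N(0,1)\big).
$$

By (2.2) and the weak lower semicontinuity of KL, we obtain $\limsup h(e+\xi)\le h(e)$. □

**3. Heredity of the minimax risk.** We now show that slightly more reduced observations are as good as the original ones. The idea is that information can be gained only once. If the original data predicted the next response substantially better over a whole range of sample sizes, then over this range the reduced data would have substantially more left to learn. They would end up knowing more about $F$ than the original data, which is impossible.

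THEOREM 3.1. *Let $g\in\mathcal G_0$. There are numbers $\delta_A\to0$, depending only on $g$ and $B$, such that for $1\le\ell\le k$,*

$$
R_k^A\le R_{k-\ell}+\delta_A\,k/\ell. \tag{3.1}
$$

*If $g\in\mathcal G_1$, they may be chosen such that, for $a\ge0$, $\ell\ge1$ and $a+\ell\le k$, also*

$$
R_k^A\le R_{k-a-\ell}+\delta_A\,(k/\ell)\,R_a^A. \tag{3.2}
$$

PROOF. Let $F$ have a finitely supported prior, so that every mutual information involving $F$ is finite. Write $Z_i=(X_i,Y_i,T_i)$ and define

$$
\mathcal T_j=\sigma(V_1,\dots,V_j),\qquad
\mathcal H_j=\sigma(V_1,\dots,V_a,Z_{a+1},\dots,Z_j),\quad j\ge a.
$$

Then $\mathcal T_j\subset\mathcal H_j$ and $\mathcal T_a=\mathcal H_a$. Let $r_j$ and $r_j'$ be the Bayes risks given $\mathcal T_j$ and $\mathcal H_j$. The $r_j$ are nonincreasing. Since $\mathcal H_j$ contains $j-a$ original observations,

$$
r_j'\le R_{j-a}. \tag{3.3}
$$

Put

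$$
d_j=\mathrm I(Z_{j+1};\mathcal H_j\mid\mathcal T_j),\qquad
\lambda_j=\mathrm I(F;Y_{j+1}\mid\mathcal T_{j+1}).
$$

Given $F$, the variable $Z_{j+1}$ is independent of $\mathcal H_j$. Two applications of the chain rule therefore give

$$
d_j+\mathrm I(F;Z_{j+1}\mid\mathcal H_j)
=\mathrm I(F;Z_{j+1}\mid\mathcal T_j)
=\mathrm I(F;V_{j+1}\mid\mathcal T_j)+\lambda_j.
$$

Sum over $j=a,\dots,k-1$ and write $\Lambda=\sum_{j=a}^{k-1}\lambda_j$. Because $\mathcal T_k\subset\mathcal H_k$,

$$
\sum_{j=a}^{k-1}d_j=\Lambda+\mathrm I(F;\mathcal T_k\mid\mathcal T_a)-\mathrm I(F;\mathcal H_k\mid\mathcal T_a)\le\Lambda. \tag{3.4}
$$

Next we convert $d_j$ into a difference of risks. Fix $j$, and drop the index $j+1$ from $X,Y,T,e,\xi$. Let $\bar F=E(F\mid\mathcal T_j)$ and $D=F(X)-\bar F(X)$. Since $\bar F\in\mathcal C$ and $X$ is independent of $F$ and $\mathcal T_j$, condition (1.2) yields

$$
ED^2=r_j,\qquad ED^4\le B^2r_j. \tag{3.5}
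$$

Let $\mu$ and $\nu$ be the conditional distributions of $Y$ given $(\mathcal H_j,X)$ and $(\mathcal T_j,X)$, and let $\Delta$ be the difference of their means. These means are the two posterior means of $F$ evaluated at $X$. By orthogonality, $E\Delta^2=r_j-r_j'$.

Put $\rho=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Then $\rho\le2$, and

$$
E\rho\le E\,\mathrm{KL}(\mu\|\nu)=\mathrm I(Y;\mathcal H_j\mid\mathcal T_j,X)\le d_j.
$$

The Cauchy–Schwarz inequality gives

$$
\Delta^2\le2\rho\int(y-\bar F(X))^2\,d(\mu+\nu)(y)=2\rho\,(2\sigma^2+W),
$$

where $W=E(D^2\mid\mathcal H_j,X)+E(D^2\mid\mathcal T_j,X)$. We have $EW^2\le4B^2r_j$ by (3.5), and $E\rho^2\le2d_j$. Consequently,

$$
r_j-r_j'\le4\sigma^2d_j+6B(r_jd_j)^{1/2}. \tag{3.6}
$$

Average (3.6) over $j=k-\ell,\dots,k-1$. By monotonicity of the risks, (3.3), (3.4) and concavity of the square root,

$$
r_k\le R_{k-a-\ell}+4\sigma^2\Lambda/\ell+6B(r_a\Lambda/\ell)^{1/2}. \tag{3.7}
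$$

It remains to bound $\lambda_j$. First let $g\in\mathcal G_1$, and condition on $(\mathcal T_j,X)$. Let $P_w$ be the law of $(Y,T)$ when $F(X)=w$. Mutual information is at most the mean divergence from any reference distribution that does not involve $F$. Hence

$$
\lambda_j\le E\,\mathrm{KL}\big(P_{F(X)}(Y\in\cdot\mid T)\,\big\|\,P_{\bar F(X)}(Y\in\cdot\mid T)\big).
$$

The law of $T$ given $Y$ does not depend on $w$. So the divergence between the two joint laws equals $K(D)$, while that between their $T$-marginals equals $K_A(D)$. The chain rule for KL, Lemma 2.2 and (3.5) now give

$$
\lambda_j\le E\{K(D)-K_A(D)\}\le\eta\,r_j,\qquad\eta=(1+B^2)\eta_A.
$$

Thus $\Lambda\le\eta kr_a$. Since $k/\ell\ge1$, (3.7) implies

$$
r_k\le R_{k-a-\ell}+(4\sigma^2\eta+6B\eta^{1/2})(k/\ell)\,r_a.
$$

Bound $r_a$ by $R_a^A$ and take the supremum over priors. By Lemma 2.1 we obtain (3.2).

Now let $g\in\mathcal G_0$, and take $a=0$. With $L$ as in Lemma 2.3, $Y$ is a function of $(T,\xi,L)$. Also, $\xi$ is independent of $(F,\mathcal T_j,X)$, and given these, $T$ is a function of $e+\xi$. Therefore

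$$
\begin{aligned}
\lambda_j&\le H(L)+\mathrm I(F;\xi\mid\mathcal T_j,X,T)\\
&\le H(L)+\mathrm I(\xi;T\mid F,\mathcal T_j,X)\\
&\le H(L)+\mathrm I(\xi;e+\xi)\le\eta_A',
\end{aligned}
$$

where the last step uses $\mathrm I(\xi;e+\xi)=h(e+\xi)-h(e)$ and (2.5). Insert $\Lambda\le k\eta_A'$ and $r_0\le B^2$ into (3.7). Lemma 2.1 then yields (3.1), with constant $4\sigma^2\eta_A'+6B^2(\eta_A')^{1/2}$. For $g\in\mathcal G_1$, take the larger of the two constants. □

The right-hand side of (3.2) still contains a reduced risk. It can be removed by applying (3.2) at all sample sizes at once.

COROLLARY 3.1. *If $g\in\mathcal G_1$ and $\delta_A\le1/128$, then*

$$
R_k^A\le32\Big(\frac{n+1}{k+1}\Big)^2\bar R_n,\qquad0\le k\le n. \tag{3.8}
$$

PROOF. Put $U=\max_{k\le n}(k+1)^2R_k^A$ and $U'=(n+1)^2\bar R_n$. For $k\le1$ we have $(k+1)^2R_k^A\le4R_0\le4U'$. For $k\ge2$, use (3.2) with $a=\ell=\lceil k/4\rceil$. Both $k-2a+1$ and $a+1$ are at least $(k+1)/4$, so

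$$
(k+1)^2R_k^A\le16U'+64\delta_AU.
$$

Hence $U\le16U'+U/2$. □

**4. Adaptive estimation of the regression function.** Fix integers $A=A_n\to\infty$ with $A_n\le\log n$ for large $n$. We split the sample after observation $n'=n-\lceil n/A\rceil$.

Let $\Theta_n'$ be a maximal subset of $\Theta_A$ whose elements are at $L_1$-distance at least $n^{-2}$ from each other. By comparison of volumes, its size $N$ satisfies

$$
N\le(1+2n^2)^{2A^3+1}. \tag{4.1}
$$

For $\theta\in\Theta_n'$, let $\hat F_\theta$ be the submodel estimator of Lemma 2.1, computed from $V_1,\dots,V_{n'}$.

From the remaining observations form $m=\lceil8\log(nN^2)\rceil$ disjoint blocks of size $b=\lfloor(n-n')/m\rfloor$. Let $M(\theta,\theta')$ be a median of the $m$ block averages of

$$
(Y_i-\hat F_\theta(X_i))^2-(Y_i-\hat F_{\theta'}(X_i))^2. \tag{4.2}
$$

The *split-sample substitution estimator* is

$$
\hat F_n=\hat F_{\hat\theta},\qquad\hat\theta=\arg\min_{\theta\in\Theta_n'}\max_{\theta'\in\Theta_n'}M(\theta,\theta'), \tag{4.3}
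$$

with ties broken in a fixed order. For the finitely many $n$ for which this is not defined, put $\hat F_n=0$. The estimator uses neither $g$ nor $\sigma$. Averaging it over the $\xi_i$ removes the randomization and cannot increase its risk.

LEMMA 4.1. *Let $g\in\mathcal G_0$. For all large $n$,*

$$
\sup_{F\in\mathcal F}E\|\hat F_n-F\|^2\le(1+8/A)R_{n'}^A+CA^5\,\frac{\log n}{n}, \tag{4.4}
$$

*where $C$ depends only on $B$ and $\sigma$.*

PROOF. Write $D_\theta=\|\hat F_\theta-F\|^2\le B^2$. Choose $\theta_0\in\Theta_n'$ within $L_1$-distance $n^{-2}$ of $\theta(g)$. For every $F$, the laws of $n'$ reduced observations under $\theta_0$ and $\theta(g)$ differ by at most $1/n$ in total variation. So the risk of any $\mathcal C$-valued estimator changes by at most $B^2/n$ between them. Using this twice, we get

$$
ED_{\theta_0}\le R_{n'}^A(\theta_0)+B^2/n\le R_{n'}^A+2B^2/n. \tag{4.5}
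$$

Now condition on $V_1,\dots,V_{n'}$. With $u=(\hat F_\theta-F)(X_i)$ and $v=(\hat F_{\theta'}-F)(X_i)$, the variable (4.2) equals $u^2-v^2-2e_i(u-v)$. Its mean is $D_\theta-D_{\theta'}$. By (1.2), its second moment is at most $\tau^2(D_\theta+D_{\theta'})$, where $\tau^2=B^2+8\sigma^2$.

By Chebyshev's inequality, a block average deviates from its mean by more than twice its standard deviation with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $\exp(-m/8)$. Put $\gamma=1/A$ and $\omega=\tau^2/(\gamma b)$. Outside an event of probability at most $N^2\exp(-m/8)\le1/n$, we then have for all pairs

$$
|M(\theta,\theta')-D_\theta+D_{\theta'}|\le2\tau\{(D_\theta+D_{\theta'})/b\}^{1/2}\le\gamma(D_\theta+D_{\theta'})+\omega. \tag{4.6}
$$

Let $\theta_*$ minimize $D_\theta$. Then (4.6) gives $\max_{\theta'}M(\theta_*,\theta')\le2\gamma D_{\theta_*}+\omega$. By (4.3), the same bound holds for $M(\hat\theta,\theta_*)$. Another application of (4.6) yields

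$$
(1-\gamma)D_{\hat\theta}\le(1+3\gamma)D_{\theta_*}+2\omega.
$$

Since $\gamma\le1/2$, it follows that

$$
ED_{\hat\theta}\le(1+8\gamma)ED_{\theta_0}+4\omega+B^2/n.
$$

By (4.1), $m=O(A^3\log n)$, and hence $\omega=O(\tau^2A^5\log n/n)$. Together with (4.5), this proves (4.4). □

We come to the main result.

THEOREM 4.1. *Fix $B<\infty$, $\varepsilon\in(0,1)$ and $g\in\mathcal G_0$. There is an $n_0$, depending only on $B$, $\varepsilon$, $g$ and the sequence $\{A_n\}$, such that the following holds for all $n\ge n_0$, all designs $Q$ and all classes $\mathcal F$ satisfying* (1.2).

A. *The estimator* (4.3) *satisfies*

$$
\sup_{F\in\mathcal F}E\|\hat F_n-F\|^2\le R_{\lfloor(1-\varepsilon)n\rfloor}(g)+\varepsilon. \tag{4.7}
$$

B. *If $g\in\mathcal G_1$, then*

$$
\sup_{F\in\mathcal F}E\|\hat F_n-F\|^2\le R_{\lfloor(1-\varepsilon)n\rfloor}(g)+\varepsilon\bar R_n(g)+A_n^6\,\frac{\log n}{n}. \tag{4.8}
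$$

PROOF. Put $\ell=\lceil\varepsilon n/4\rceil$. For large $n$ we have $n'-2\ell\ge(1-\varepsilon)n$ and $n'\ge n/2$. By (3.1),

$$
R_{n'}^A\le R_{\lfloor(1-\varepsilon)n\rfloor}+4\delta_A/\varepsilon.
$$

Since also $R_{n'}^A\le B^2$, part A follows from Lemma 4.1.

For part B, take $n$ so large that $\delta_A\le1/128$. Apply (3.2) with $k=n'$ and $a=\ell$, and bound $R_\ell^A$ by (3.8). As $(n+1)/(\ell+1)\le4/\varepsilon$, this gives

$$
R_{n'}^A\le R_{\lfloor(1-\varepsilon)n\rfloor}+2048\,\delta_A\varepsilon^{-3}\bar R_n.
$$

Corollary 3.1 also gives $R_{n'}^A\le128\b￼ar R_n$. Thus the left-hand side of (4.8) is at most

$$
R_{\lfloor(1-\varepsilon)n\rfloor}+(2048\,\delta_A\varepsilon^{-3}+1024/A)\bar R_n+CA^5\log n/n
$$

by Lemma 4.1. Since $A_n\to\infty$ and $\delta_{A_n}\to0$, we obtain (4.8). □

For a class that does not change with $n$, the result can be stated as a ratio of risks at the same sample size. Put

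$$
\phi_n(g)=\sup_{F\in\mathcal F}E\|\hat F_n-F\|^2\big/R_n(g),
$$

and note that $\phi_n(g)\ge1$.

COROLLARY 4.1. *Let $Q$, $\mathcal F$ and $\mathcal C$ be fixed, and let $g\in\mathcal G_1$.*

(i) *If $R_n(g)$ is regularly varying with index $-\alpha$, $0\le\alpha<1$, then $\phi_n(g)\to1$.*

(ii) *If merely $\limsup nR_n(g)/(\log n)^7=\infty$, then $\liminf\phi_n(g)=1$.*

PROOF. For (i), choose $\alpha'\in(\alpha,1)$. Potter's bound [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] gives $R_k\le2(n/k)^{\alpha'}R_n$ for $k_0\le k\le n$. Hence $R_n\ge cn^{-\alpha'}$ for some $c>0$, and $\bar R_n=O(R_n)$. Divide (4.8) by $R_n$, let $n\to\infty$, and then let $\varepsilon\to0$.

For (ii), take $n_i\to\infty$ with $n_iR_{n_i}/(\log n_i)^7\to\infty$, and let $k_i$ maximize $(k+1)R_k$ over $k\le n_i$. Then $k_i\to\infty$, $\bar R_{k_i}=R_{k_i}$ and $(\log k_i)^7/k_i=o(R_{k_i})$. Moreover,

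$$
\limsup R_{\lfloor(1-\varepsilon)k_i\rfloor}/R_{k_i}\le(1-\varepsilon)^{-1}.
$$

Apply (4.8) along $\{k_i\}$ and let $\varepsilon\to0$. □

REMARK 4.1. Neither symmetry of $g$ nor an orthogonality condition has been assumed. This does not conflict with the classical theory. For the class of constant functions and general mean-zero errors, the information bound is $\sigma^2/n$ rather than $1/(nI_g)$; see Bickel, Klaassen, Ritov and Wellner (1993). Such a loss is of order $1/n$ and is absorbed by the last term of (4.8). We do not know whether the logarithm in that term is needed.

REMARK 4.2. The estimator $\hat\theta$ is not claimed to be close to $\theta(g)$. The proof uses only that $\hat F_{\hat\theta}$ predicts about as well as the best submodel estimator. This resembles the adaptive case of Klaassen and Putter (2005), where the substituted estimator need not be efficient.

**5. Examples.**

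EXAMPLE 5.1 (Nonparametric regression). Let all members of $\mathcal F$ be bounded by $c$ in absolute value. Then (1.2) holds for every design, with $\mathcal C$ the corresponding ball in $L_\infty(Q)$ and $B=2c$. This includes Hölder balls and classes of bounded monotone, convex or additive functions.

Suppose that $R_n(g)\sim C(g)n^{-\alpha}(\log n)^\beta$ for some $g\in\mathcal G_1$, with $0<\alpha<1$ and $C(g)>0$. By Corollary 4.1, the estimator (4.3) attains the same constant $C(g)$. Thus every sharp minimax theorem of this form for a known density in $\mathcal G_1$ carries over to unknown densities. The value of $C(g)$ plays no role in the construction.

EXAMPLE 5.2 (Linear regression of growing dimension). Let $F(x)=\beta^\top x$ with $x\in\mathbb R^p$ and $p=p_n$ arbitrary. Assume

$$
E(u^\top X)^4\le c\,\{E(u^\top X)^2\}^2,\qquad u\in\mathbb R^p.
$$

Let $\beta$ range over any subset of the ellipsoid $E(\beta^\top X)^2\le\varrho^2$, for instance a set of sparse vectors. With $\mathcal C$ the linear functions given by this ellipsoid, (1.2) holds with $B^2=4c\varrho^2$, and $\hat F_n(x)=\hat\beta_n^\top x$ is linear.

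Suppose first that $g\in\mathcal G_1$ and that $R_k$ is of the order $\min(1,v_n/k)$, uniformly in $k\le n$, for some effective dimension $v_n$ with $v_n/(A_n^6\log n)\to\infty$. Then Theorem 4.1.B gives, for every $\varepsilon\in(0,1)$ and all large $n$,

$$
\sup_\beta E\{(\hat\beta_n-\beta)^\top X\}^2\le(1+\varepsilon)R_{\lfloor(1-\varepsilon)n\rfloor}(g),
$$

where $X$ is a new design point. In terms of the number of observations needed, $\hat\beta_n$ has efficiency one.

Suppose next that $p/n\to\kappa>0$ and $g\in\mathcal G_0$. Assume that $R_{\lfloor tn\rfloor}(g)$ converges to a limit $r(t)$ for $t$ near 1. By Theorem 4.1.A, the maximal risk of $\hat\beta_n$ converges to $r(1)$ whenever $r$ is left-continuous at 1. Since $r$ is monotone, it has at most countably many jumps. At a jump we obtain only the left limit as an upper bound.

The same argument gives a comparison with particular procedures. Let an estimator that may use $g$ have a quadratic loss that converges in probability, uniformly in $\beta$, to a continuous function of the limiting ratio of dimension to sample size. Projection onto $\mathcal C$ makes its loss bounded without increasing it. So this function bounds the limiting minimax risk, and by (4.7) it also bounds the limiting risk of $\hat\beta_n$. This applies to the M-estimators studied by Donoho and Montanari (2016), and to the optimal one of Bean et al. (2013), under conditions that ensure such convergence. The benchmark (1.3) also includes nonconvex procedures, and neither normal designs nor log-concave errors are required.

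EXAMPLE 5.3 (Fixed design). Theorem 4.1 has no general analogue for fixed designs. Let $Y_i=F(i)+e_i$ for $i=1,\dots,n$, with loss $n^{-1}\sum_i(\hat F(i)-F(i))^2$ and

$$
\mathcal F=\{0\}\cup\{-1,1\}^n.
$$

Let $g_1$ be the $N(0,s^2)$ density, and let $g_2$ be the equal mixture of $N(-1,s^2)$ and $N(1,s^2)$. Both belong to $\mathcal G_1$.

As $s\to0$, rounding the $Y_i$ has maximal risk tending to 0 under $g_1$. The estimator $\operatorname{sign}(Y_i)\mathbf 1_{[|Y_i|>3/2]}$ has maximal risk tending to $1/2$ under $g_2$. Both statements hold uniformly in $n$. So the square roots of the two minimax risks add up to at most $2^{-1/2}+o(1)$.

On the other hand, if $F$ consists of independent random signs and the errors have density $g_1$, then the data have the same law as under $F=0$ and $g_2$. By the triangle inequality, the square roots of the two maximal risks of any single estimator add up to at least 1. For small $s$, therefore, no estimator adapts to both densities.
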